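\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ST}{ST}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\widetilde{H}}
\newcommand{\sq}[4]{\begin{array}{|c|c|}\hline #1&#2\\ \hline #3&#4\\ \hline\end{array}}

\title[A short proof of the compact formula]{A short proof of the compact formula\\ for modified Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Corteel, Haglund, Mandelshtam, Mason and Williams for the modified Macdonald polynomials as a sum over sorted tableaux. A two-term identity shows that the total weight of the fillings above a given row is symmetric in the entries of that row lying in columns of equal height. The Haglund--Haiman--Loehr formula can then be sorted one row at a time by MacMahon's theorem on inversions. No inversion flip operators, reduced expressions or families of tableaux are needed.
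\end{abstract}

\maketitle

\section{Introduction}

The \emph{modified Macdonald polynomials} $\HH_\lambda(X;q,t)$ of Garsia and Haiman \cite{GH} are symmetric functions in $X=\{x_1,x_2,\dots\}$, obtained from Macdonald's polynomials \cite{Mac} by a rescaling and a plethystic substitution. Haglund, Haiman and Loehr \cite{HHL} expressed $\HH_\lambda$ as a generating function for all fillings of a diagram, weighted by two statistics $\maj$ and $\inv$. Corteel, Haglund, Mandelshtam, Mason and Williams \cite[Theorem 3.5]{CHMMW} showed that it is enough to sum over \emph{sorted tableaux}, in which columns of equal height appear in a prescribed order, provided that each tableau is weighted by a product of $t$-multinomial coefficients.

The proof in \cite{CHMMW} attaches to every sorted tableau a family of fillings, generated by the \emph{inversion flip operators} of Loehr and Niese \cite{LN}. A flip exchanges two neighboring entries and then propagates up their columns, and its effects on $\maj$ and on $\inv$ are found by two case analyses. Flips do not satisfy the braid relations, so a reduced expression has to be chosen for every permutation. One then shows that the families partition the set of fillings, and computes the weight of each family. The later proofs of such formulas that we know of also rest on flips. These include Mandelshtam's analogue for the queue inversion statistic of \cite{AMM} (see \cite[Section 2.5]{Man24} and \cite[Theorem 4.12]{Man25}) and the compact formulas of Jin and Lin \cite{JL}.

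In this paper we prove the sorted tableau formula, for every partition, without constructing any map on fillings. The idea is to sum over the rows above a given row \emph{before} rearranging that row. The resulting sum does not depend on how the entries of the row are arranged among columns of equal height (Lemma~\ref{lem:sym}); the only nontrivial case of this comes down to $t+y=y+t$. Sorting one row is then an application of MacMahon's theorem (Lemma~\ref{lem:sort}), and the formula follows by sorting the rows in turn. As in \cite{CHMMW}, the outside inputs are the Haglund--Haiman--Loehr formula and MacMahon's theorem. We use no result of \cite{CHMMW} or \cite{LN}. The results of \cite{CHMMW} on integral forms and on quasisymmetric functions are independent of this formula, and we do not treat them.

Several ingredients have earlier sources. Blocks, and the bottom-to-top order of sorting, come from \cite{CHMMW}. The identity \eqref{eq:split} underlies the two descriptions of $\inv$ in \cite{HHL}, and Jin and Lin \cite[Section 4]{JL} use it to control triples that meet columns of different heights. Our two-term identity is a generating function counterpart of a single step of the Loehr--Niese flip (see Remark~\ref{rem:flip}). Factorizations over pairs of consecutive rows occur in the lattice model formula of Garbali and Wheeler \cite{GW}, and Lemma~\ref{lem:sym} is similar in spirit to Dworkin's column-permutation invariance for $q$-hit numbers \cite{Dw}.

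Section~\ref{sec:def} fixes notation. Section~\ref{sec:H} states the compact formula and proves it.

\section{Definitions}\label{sec:def}

We keep the conventions of \cite{CHMMW}. Fix a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n>0)$ and put $h=\lambda_1$. The \emph{diagram} $\dg(\lambda)$ consists of $n$ bottom-justified columns of heights $\lambda_1,\dots,\lambda_n$, and $(i,r)$ denotes the cell in column $i$ and row $r$. Row $r$ has $n_r=\#\{i:\lambda_i\ge r\}$ cells. A \emph{filling} is a map $\sigma:\dg(\lambda)\to\Z^+$, and $x^\sigma=\prod_s x_{\sigma(s)}$. Below the diagram lies a \emph{basement}, row $0$, with $\sigma(i,0)=\infty$ for $1\le i\le n$. We write $\chi(P)=1$ if the statement $P$ holds and $\chi(P)=0$ otherwise.

\begin{definition}
The \emph{major index} of a filling $\sigma$ is
\[
\maj(\sigma)=\sum_{(i,r)\in\dg(\lambda)}(\lambda_i-r+1)\,\chi\bigl(\sigma(i,r)>\sigma(i,r-1)\bigr).
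\]
For cells $(i,r),(j,r)\in\dg(\lambda)$ with $i<j$, put $a=\sigma(j,r)$, $b=\sigma(i,r)$ and $c=\sigma(i,r-1)$. These three cells form an \emph{inversion triple} if
\begin{equation}\label{eq:triple}
a<b\le c\quad\text{or}\quad c<a<b\quad\text{or}\quad b\le c<a.
\end{equation}
The number of inversion triples, including those with $r=1$, is $\inv(\sigma)$.
\end{definition}

For $c\in\Z^+\cup\{\infty\}$, let $\prec_c$ be the total order on $\Z^+$ that lists first the letters greater than $c$ and then the letters at most $c$, each group in increasing order. In particular $\prec_\infty$ is the usual order. Condition \eqref{eq:triple} says exactly that $a\prec_c b$. Moreover,
\begin{equation}\label{eq:split}
\chi(a\prec_c b)=\chi(b>a)+\chi(a>c)-\chi(b>c).
\end{equation}
Indeed, both sides equal $\chi(b>a)$ if $\chi(a>c)=\chi(b>c)$, both equal $1$ if $b\le c<a$, and both equal $0$ if $a\le c<b$.

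Let $[k]_t!=\prod_{j=1}^k(1+t+\dots+t^{j-1})$. We use MacMahon's theorem in the following form \cite[Proposition 1.7.1]{EC1}. If $M$ is a multiset of $k$ letters from an alphabet totally ordered by $\prec$, with multiplicities $k_1,\dots,k_p$, then
\begin{equation}\label{eq:macmahon}
\sum_{v}t^{\#\{i<j\,:\,v_j\prec v_i\}}=\frac{[k]_t!}{[k_1]_t!\cdots[k_p]_t!},
\end{equation}
where $v$ runs over the distinct arrangements of $M$ as a word.

\section{The compact formula for modified Macdonald polynomials}\label{sec:H}

Write $\wt(\sigma)=x^\sigma q^{\maj(\sigma)}t^{\inv(\sigma)}$. All sums below are formal power series in $X$, and each monomial in $X$ receives finitely many contributions. Our starting point is the following.

\begin{theorem}[{\cite[Theorem 2.2]{HHL}}]\label{thm:HHL}
We have $\HH_\lambda(X;q,t)=\sum_\sigma\wt(\sigma)$, summed over all fillings $\sigma$ of $\dg(\lambda)$.
\end{theorem}

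In \cite{HHL} the parts of $\lambda$ are drawn as rows and $q,t$ are interchanged. The two forms agree by the standard symmetry $\HH_\lambda(X;q,t)=\HH_{\lambda'}(X;t,q)$.

\begin{definition}\label{def:sorted}
Let $A=(a_1,\dots,a_k)$ and $A'=(a'_1,\dots,a'_k)$ be distinct columns of entries, read upwards, with $a_0=a_0'=\infty$. Let $r$ be the lowest row in which they differ. We write $A\lhd A'$ if $a_r\prec_{a_{r-1}}a'_r$, that is, if the entries $a'_r,a_r,a_{r-1}$ do not form an inversion triple when $A$ stands to the left of $A'$. A filling is a \emph{sorted tableau} if its columns of each height weakly increase under $\lhd$ from left to right. The set of sorted tableaux is denoted $\ST(\lambda)$.
\end{definition}

The relation $\lhd$ is a total order on columns of a given height: it is a lexicographic order in which the first differing letters are compared in a total order determined by the common prefix.

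\begin{definition}\label{def:perm}
A \emph{block} of a sorted tableau $\sigma$ is a maximal set of columns with the same height and the same entries. If $m_k$ is the number of parts of $\lambda$ equal to $k$, set
\begin{equation}\label{eq:perm}
\perm_t(\sigma)=\frac{\prod_{k\ge1}[m_k]_t!}{\prod_{B}[\,|B|\,]_t!},
\end{equation}
where $B$ runs over the blocks of $\sigma$. This is the product, over all heights, of the $t$-multinomial coefficients recording the multiplicities of the columns of that height.
\end{definition}

We can now state the theorem to be proved.

\begin{theorem}[{\cite[Theorem 3.5]{CHMMW}}]\label{thm:main}
For every partition $\lambda$,
\[
\HH_\lambda(X;q,t)=\sum_{\sigma\in\ST(\lambda)}x^\sigma\,t^{\inv(\sigma)}q^{\maj(\sigma)}\perm_t(\sigma).
\]
\end{theorem}

\begin{example}
For $\lambda=(2,2)$ there are four sorted tableaux with $x^\sigma=x_1^2x_2^2$:
\[
\sq1122\qquad\sq2211\qquad\sq1212\qquad\sq2112\;.
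\]
They contribute $1$, $q^2$, $t(1+t)$ and $q(1+t)$ respectively. Hence the coefficient of $x_1^2x_2^2$ in $\HH_{(2,2)}$ is $1+q+t+q^2+qt+t^2$.
\end{example}

\subsection{How permuting a row affects the weight above it}

Let $1\le r\le h$. If row $r-1$ contains the word $u$ and row $r$ contains the word $v$, then the contribution of row $r$ to the weight is
\begin{equation}\label{eq:w}
w_r(u,v)=\prod_{i=1}^{n_r}x_{v_i}\;q^{(\lambda_i-r+1)\chi(v_i>u_i)}\;t^{\#\{j>i\,:\,v_j\prec_{u_i}v_i\}}.
\end{equation}
Thus $\wt(\sigma)=\prod_{r=1}^h w_r(\sigma_{r-1},\sigma_r)$, where $\sigma_r$ denotes row $r$ of $\sigma$.

Let $Z_r(u)$ be the total weight of all ways to fill the rows above row $r$ when row $r$ contains $u$. Explicitly,
\begin{equation}\label{eq:Z}
Z_h(u)=1,\qquad Z_{r-1}(u)=\sum_{v\in(\Z^+)^{n_r}}w_r(u,v)\,Z_r(v).
\end{equation}
Theorem~\ref{thm:HHL} says that $\HH_\lambda=Z_0(\infty,\dots,\infty)$.

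\begin{lemma}\label{lem:sym}
For $0\le r\le h$, the series $Z_r(u)$ is unchanged when the letters of $u$ are permuted among columns of equal height.
\end{lemma}

\begin{proof}
This is clear for $Z_h$. We assume it for $Z_r$ and deduce it for $Z_{r-1}$. Columns of equal height are consecutive, so it suffices to show that $Z_{r-1}(u)$ is symmetric in $c=u_i$ and $d=u_{i+1}$ when $\lambda_i=\lambda_{i+1}$. If this common height is $r-1$, then $c$ and $d$ do not occur in \eqref{eq:w}. So suppose that it is at least $r$.

Split the sum \eqref{eq:Z} into groups of one or two words, by fixing the letters $v_j$ for $j\ne i,i+1$ and the multiset $\{v_i,v_{i+1}\}=\{a,b\}$, where $a\le b$. On a group, $Z_r(v)$ is constant by induction. The factors of \eqref{eq:w} with index other than $i,i+1$ are also constant, and they do not involve $c$ or $d$. It remains to show that the product of the factors $i$ and $i+1$, summed over the group, is symmetric in $c$ and $d$.

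Let $R$ be the multiset of letters $v_j$ with $j>i+1$. Set aside the term $j=i+1$ in factor $i$, which gives $t^{\chi(v_{i+1}\prec_c v_i)}$. By \eqref{eq:split}, a letter $e$ lying above a letter $f$ in either of the two columns then contributes
\[
x_e\,q^{(\lambda_i-r+1)\chi(e>f)}\,t^{\#\{g\in R\,:\,g\prec_f e\}}=\alpha(e)\,\beta(f)\,y^{\chi(e>f)},
\]
where
\[
\alpha(e)=x_e\,t^{\#\{g\in R\,:\,g<e\}},\qquad
\beta(f)=t^{\#\{g\in R\,:\,g>f\}},\qquad
y=q^{\lambda_i-r+1}\,t^{-|R|}.
\]
Every word in the group therefore has the factor $\alpha(a)\alpha(b)\beta(c)\beta(d)$. This is symmetric in $c$ and $d$, and we remove it.

If $a=b$, what is left is $y^{\chi(a>c)+\chi(a>d)}$, which is symmetric. If $a<b$, put $\epsilon(f)=\chi(a\le f<b)$, so that
\[
\chi(b>f)=\chi(a>f)+\epsilon(f),\qquad
\chi(b\prec_f a)=\epsilon(f),\qquad
\chi(a\prec_f b)=1-\epsilon(f).
\]
The two choices $(v_i,v_{i+1})=(a,b)$ and $(b,a)$ together leave
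\begin{equation}\label{eq:two}
y^{\chi(a>c)+\chi(a>d)}\Bigl(y^{\epsilon(d)}\,t^{\epsilon(c)}+y^{\epsilon(c)}\,t^{1-\epsilon(c)}\Bigr).
\end{equation}
If $\epsilon(c)=\epsilon(d)$, exchanging $c$ and $d$ changes nothing. Otherwise the bracket is $t+y$ for one order of $c,d$ and $y+t$ for the other.
\end{proof}

\begin{example}
Take $\lambda=(2,2)$ and place the letters $2,3$ in the top row. The values of $w_2$, without the factor $x_2x_3$, are
\[
\sq2312\;\mapsto q^2,\qquad
\sq3212\;\mapsto qt,\qquad
\sq2321\;\mapsto qt,\qquad
\sq3221\;\mapsto q^2.
\]
The total is $q(q+t)$ for either order of the bottom row.
\end{example}

\subsection{Sorting one row}

For $0\le r\le h$, let $\ST_r(\lambda)$ be the set of fillings of the rows $1,\dots,r$ of $\dg(\lambda)$ that are sorted in the sense of Definition~\ref{def:sorted}. Here the \emph{height} of column $i$ still means $\lambda_i$, and columns of equal height are compared through their filled cells. With the same convention, Definition~\ref{def:perm} defines the blocks of $\sigma\in\ST_r(\lambda)$ and $\perm_t(\sigma)$. Since $\lhd$ is a total order, every block is an interval of columns. We put $\wt(\sigma)=\prod_{s=1}^r w_s(\sigma_{s-1},\sigma_s)$.

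\begin{lemma}\label{lem:sort}
Let $1\le r\le h$ and $\sigma\in\ST_{r-1}(\lambda)$. Then
\[
\wt(\sigma)\perm_t(\sigma)\,Z_{r-1}(\sigma_{r-1})=\sum_\tau\wt(\tau)\perm_t(\tau)\,Z_r(\tau_r),
\]
where $\tau$ runs over the elements of $\ST_r(\lambda)$ that extend $\sigma$.
\end{lemma}

\begin{proof}
Put $u=\sigma_{r-1}$, and let $B$ range over the blocks of $\sigma$ of height at least $r$. These blocks partition the positions of row $r$ into intervals. On each of them $\lambda_i$ is constant, and $u_i$ has a constant value $c_B$.

Call two words for row $r$ \emph{equivalent} if they differ by permuting letters within blocks. Each class contains exactly one word $v^*$ that is weakly increasing under $\prec_{c_B}$ on every $B$. These words $v^*$ are precisely the rows that extend $\sigma$ to an element $\tau$ of $\ST_r(\lambda)$. Indeed, columns of equal height in different blocks are already in order, and columns in the same block are compared by their new letters.

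Let $v$ run over the class of $v^*$. By Lemma~\ref{lem:sym}, $Z_r(v)$ is constant. In \eqref{eq:w}, the monomial in $X$ and the power of $q$ depend only on the multiset of letters in each block. So does the number of pairs $i<j$ in different blocks with $v_j\prec_{u_i}v_i$, because the blocks are intervals on which $u$ is constant. The remaining pairs counted in \eqref{eq:w} are the inversions of the subwords $v|_B$ for the orders $\prec_{c_B}$, and $v^*$ has none of these. Applying \eqref{eq:macmahon} to each block gives
\begin{equation}\label{eq:class}
\sum_{v\sim v^*}w_r(u,v)Z_r(v)=w_r(u,v^*)\,Z_r(v^*)\prod_B\frac{[\,|B|\,]_t!}{\prod_a[\,|B_a|\,]_t!},
\end{equation}
where $B_a=\{i\in B: v^*_i=a\}$.

The blocks of $\tau$ are the nonempty sets $B_a$, together with the blocks of $\sigma$ of height less than $r$. By \eqref{eq:perm}, the product in \eqref{eq:class} is therefore $\perm_t(\tau)/\perm_t(\sigma)$. Multiply \eqref{eq:class} by $\wt(\sigma)\perm_t(\sigma)$, sum over the classes, and use \eqref{eq:Z}.
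\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}
For $0\le r\le h$, set
\[
S_r=\sum_{\sigma\in\ST_r(\lambda)}\wt(\sigma)\perm_t(\sigma)\,Z_r(\sigma_r).
\]
Deleting row $r$ from an element of $\ST_r(\lambda)$ leaves an element of $\ST_{r-1}(\lambda)$. So summing Lemma~\ref{lem:sort} over $\sigma$ gives $S_{r-1}=S_r$, and hence $S_0=S_h$.

The only element of $\ST_0(\lambda)$ is the basement. Its weight is $1$, and its blocks are the sets of columns of equal height, so its $\perm_t$ is $1$. Thus $S_0=Z_0(\infty,\dots,\infty)=\HH_\lambda$ by Theorem~\ref{thm:HHL}. Finally, $\ST_h(\lambda)=\ST(\lambda)$ and $Z_h=1$, so $S_h$ is the sum in Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:flip}
The two cases after \eqref{eq:two} correspond to the two branches of the Loehr--Niese flip. When $\epsilon(c)=\epsilon(d)$, the terms match with $a$ and $b$ left in place, and a flip stops. When $\epsilon(c)\ne\epsilon(d)$, they match with $a$ and $b$ exchanged, and a flip moves up a row. Because we keep only the sum $Z_r$, we never follow this propagation or compose two flips, so the failure of the braid relations plays no role. In return, our argument does not assign a specific family of fillings to each sorted tableau, as the proof in \cite{CHMMW} does.
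\end{remark}

\end{document}
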